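\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wb}{\overline{W}}

\begin{document}

\title{Best constants in the $\infty$-R\'enyi entropy power inequality\\ for projections of independent random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Madiman, Melbourne and Xu bounded the maximal density of a rank $k$ projection of $n$ independent random vectors in $\R^d$. The best constant in their inequality was recently found by Vu for $d=1$. For $d\ge2$ we determine it whenever $\lfloor n/(n-k)\rfloor$ is at least an explicit threshold $q_d\sim d/(2\log d)$. It is attained by balanced block subspaces, and the threshold is asymptotically exact, including the factor $2$. The main tool is a deficit estimate in the Brascamp--Lieb inequality for Euclidean balls, whose coefficient $\frac12\log d-O(1)$ is optimal up to the additive constant. At the other end of the range of ranks, we find the best constant in the $\infty$-R\'enyi entropy power inequality for $n$ summands in $\R^d$, for all but finitely many pairs $(n,d)$.
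\end{abstract}

\tableofcontents

\section{Introduction}

For a random vector $Y$ in a Euclidean space, let $M(Y)$ be the essential supremum of its density with respect to Lebesgue measure on that space. The symbol $X=(X_1,\dots,X_n)$ will always stand for a vector with independent $\R^d$-valued components such that $M(X_i)<\infty$. We write $Z=(Z_1,\dots,Z_n)$ when each component is uniform on the centered Euclidean ball $B\subset\R^d$ of volume one. For a matrix $A$ put $A^{(d)}=A\otimes I_d$, and set $\nu=d/2$. Given $1\le k<n$, let $C(n,k,d)$ be the least constant such that
\begin{equation}\label{eq:def}
M(P^{(d)}X)\le C(n,k,d)\prod_{i=1}^n M(X_i)^{P_{ii}}
\end{equation}
for every $X$ and every orthogonal projection $P$ of rank $k$ on $\R^n$, the left side being computed on the range of $P^{(d)}$. We define integers $m,q,r$ by $m=n-k$ and $n=qm+r$, $0\le r<m$, and put
\[
W=\big(q^{m-r}(q+1)^r\big)^{d/2},\qquad \Wb=\Big(\frac nm\Big)^{dm/2}.
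\]
Thus $W\le\Wb$, with equality only if $m$ divides $n$. The first main result is as follows.

\begin{thm}\label{thm:main}
Let $d\ge2$ and
\[
q_d=\frac{d}{\max\{\frac18\log d,\ 2\log d-13\}},\qquad \varepsilon=\min\Big\{1,\frac q{q_d}\Big\}.
\]
\begin{enumerate}
\item[(i)] For all $1\le k<n$ we have $W\le C(n,k,d)\le W^{\varepsilon}\,\Wb^{\,1-\varepsilon}$. In particular,
\[
C(n,k,d)=\big(q^{m-r}(q+1)^r\big)^{d/2}\qquad\text{whenever } q\ge q_d .
\]
\item[(ii)] If $q>q_d$, then $M(P^{(d)}Z)=W$ exactly when $\ker P$ is spanned by $m$ vectors with entries in $\{0,\pm1\}$ whose supports partition $\{1,\dots,n\}$ into sets of size $q$ or $q+1$.
\item[(iii)] If $q+1\le d/(2\log d)$, then $C(n,k,d)>W$ for $n=q(m+1)$ and all large $m$.
\end{enumerate}
\end{thm}

So the range of $q$ in which $W$ is always the best constant begins at $(1+o(1))\,d/(2\log d)$. We shall see that $C(n,k,d)=\max_P M(P^{(d)}Z)$. Since $M(Z_i)=1$, no other choice of exponents in \eqref{eq:def} allows a smaller constant.

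We compare this with earlier work. Rudelson and Vershynin \cite{RV} obtained a bound exponential in $k$ for $d=1$, and Livshyts, Paouris and Pivovarov \cite{LPP} brought it down to the constants in Ball's cube slicing theorems \cite{Ba86,Ba89}. The result we improve is the following extension to vectors.

\begin{thm}[\cite{MMX}]\label{thm:MMX}
Let $d\ge2$ and $c(d)=(1+\frac d2)^{d/2}/\Gamma(1+\frac d2)$. For each $P$ of rank $k$ there are $\gamma_i\in[0,1]$ with sum $k$ such that, for all $X$,
\[
M(P^{(d)}X)\le\min\{c(d)^k,\Wb\}\prod_{i=1}^nM(X_i)^{\gamma_i}.
\]
\end{thm}

This constant is best possible when $m$ divides $n$, and when $d=2$ and $n\ge2k$. We know of no other case with $d\ge2$ in which $C(n,k,d)$ had been found. The scalar problem, which is that of the largest sections of the cube, was settled very recently, after the planar case was treated in \cite{IT}.

\begin{thm}[Vu \cite{Vu}]
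For $d=1$ and all $1\le k<n$, one has $C(n,k,1)=W$.
\end{thm}

Theorem~\ref{thm:main} shows that this formula does not persist in every dimension, and locates asymptotically the point at which it breaks down. Below that point, part (i) still lowers $\Wb$ whenever $m$ does not divide $n$.

In information theoretic terms, with $N_\infty(X_i)=M(X_i)^{-2/d}$, the case $k=1$ is the entropy power inequality
\begin{equation}\label{eq:epi}
N_\infty(X_1+\dots+X_n)\ge C(n,1,d)^{-2/d}\sum_{i=1}^nN_\infty(X_i)
\end{equation}
with its best constant (see Lemma~\ref{lem:red}). Bobkov and Chistyakov \cite{BC} proved this inequality with the constant $1/e$, and Ram and Sason \cite{RS} with $(1-1/n)^{n-1}$. For $d\le2$ the best constant is $1/2$, by \cite{Ba86,OP,MMX}. For $d\ge3$, the constant $c(d)^{-2/d}$ of Theorem~\ref{thm:MMX}, which rests on Brzezinski's slicing bound \cite{Br}, is optimal only as $n\to\infty$. Brazitikos, Rapaport and Tkocz \cite{BRT} recently improved it by a factor $e^{\eta_d/n}$ with an unspecified $\eta_d>0$, and explicit estimates of this kind are announced in \cite{TT}. Our second result gives the exact value. Put
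\[
\mu_d(n)=M\Big(\frac{Z_1+\dots+Z_n}{\sqrt n}\Big),
\]
so that $\mu_d(n)\to c(d)$ as $n\to\infty$, by the local limit theorem.

\begin{thm}\label{thm:small}
\begin{enumerate}
\item[(i)] For all but finitely many pairs $(n,d)$ with $n,d\ge3$, we have $C(n,1,d)=\mu_d(n)$. That is, \eqref{eq:epi} is an equality for i.i.d.\ vectors uniform on a ball.
\item[(ii)] For $d\ge3$ there is $p_0(d)$ such that $C(pk,k,d)=\mu_d(p)^k$ for all even $p\ge p_0(d)$ and all $k\ge1$. Moreover $C(n,k,d)<c(d)^k$ for all $1\le k<n$.
\end{enumerate}
\end{thm}

Together, Theorems~\ref{thm:main} and \ref{thm:small} show that for $d\ge3$ the constant of Theorem~\ref{thm:MMX} is optimal only when $m$ divides $n$. Some exceptions in Theorem~\ref{thm:small}(i) are unavoidable, since $\mu_3(3)=\frac{15}{32}3^{3/2}<2^{3/2}=\mu_3(2)$. We do not determine the exceptional set, and $C(n,k,d)$ remains unknown in general for $q<q_d$.

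We now describe the method. A \emph{tight frame} is a family $v=(v_1,\dots,v_n)$ in $\R^m$ with $\sum_i v_iv_i^T=I_m$. For any family $v$, let
\[
K(v)=\{x\in\R^{d\times m}: xv_i\in B\text{ for all }i\}.
\]
The rows of an isometry from $\R^m$ onto $\ker P$ form a tight frame, and every tight frame arises in this way. The density of $P^{(d)}Z$ is even and log-concave, so its maximum is the volume of a central section of $B^n$. Hence
\begin{equation}\label{eq:section}
M(P^{(d)}Z)=|K(v)|,\qquad P_{ii}=1-|v_i|^2 .
\end{equation}
If unit vectors $u_i\in\R^m$ and weights $a_i>0$ satisfy $\sum_ia_iu_iu_i^T=I_m$, the geometric Brascamp--Lieb inequality \cite{Ba89,Bar} states that for integrable $f_i\ge0$ on $\R^d$,
\begin{equation}\label{eq:BL}
\int_{\R^{d\times m}}\prod_if_i(xu_i)^{a_i}\,dx\le\prod_i\Big(\int f_i\Big)^{a_i}.
\end{equation}
Following \cite{Vu}, we measure the distance from the case of parallel or orthogonal directions by
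\[
\cE=\sum_{i,j}a_ia_j\rho_{ij}^2(1-\rho_{ij}^2),\qquad\rho_{ij}=\langle u_i,u_j\rangle .
\]

\begin{thm}\label{thm:deficit}
Let $d\ge2$, let $a_i,u_i$ be as above, and let $B_i\subset\R^d$ be centered balls of arbitrary positive radii. Then $K=\{x\in\R^{d\times m}:xu_i\in B_i\text{ for all }i\}$ satisfies
\begin{equation}\label{eq:deficit}
|K|\le e^{-\kappa_d\cE}\prod_i|B_i|^{a_i},\qquad
\kappa_d=\max\Big\{\frac{\log d}{32},\ \frac{\log d}2-\frac{13}4\Big\}.
\end{equation}
The inequality is false with $\frac12\log d$ in place of $\kappa_d$.
\end{thm}

For $d=1$, Vu \cite[Theorem 3.2]{Vu} proved \eqref{eq:deficit} with coefficient $1/20$, and the plan of the proof of Theorem~\ref{thm:main}(i) is taken from that paper. One retains the remainder terms in Barthe's transport proof of \eqref{eq:BL}, applies Talagrand's inequality, and compares $\cE$ with the rounding error between $W$ and $\Wb$. The scalar estimate by itself yields a coefficient independent of $d$ (Example~\ref{ex:fubini}). The growth in $d$ comes from an effect with no scalar counterpart. The map carrying a ball to the Gaussian typically stretches the radial direction about $\sqrt d$ times more than the others, so its Jacobian records the direction of the point. Lemmas~\ref{lem:embed} and \ref{lem:radial} exploit this.

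Section~\ref{sec:deficit} begins with examples and then proves Theorem~\ref{thm:deficit}. In Section~\ref{sec:blocks} we pass from densities to frames and deduce Theorem~\ref{thm:main}. Section~\ref{sec:small} proves Theorem~\ref{thm:small} by means of characteristic functions.

\section{The Brascamp--Lieb deficit for Euclidean balls}\label{sec:deficit}

\subsection{Examples}

The first example proves the last assertion of Theorem~\ref{thm:deficit}.

\begin{ex}\label{ex:simplex}
Let $u_1,\dots,u_{m+1}$ be the vertices of a regular simplex in $\R^m$, with $a_i=m/(m+1)$ and $B_i=a_i^{-1/2}B$. The tight frame $(\sqrt{a_i}u_i)$ corresponds to the projection onto $(1,\dots,1)$, so $|K|=\mu_d(m+1)$. As $m\to\infty$,
\[
|K|\to c(d),\qquad\prod_i|B_i|^{a_i}\to e^{\nu},\qquad\cE=\frac m{m+1}\Big(1-\frac1{m^2}\Big)\to1 .
\]
Hence no coefficient larger than $\nu-\log c(d)$ is admissible. By Stirling's bound for $\Gamma(\nu+1)$ and $2\le\nu+1\le d$,
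\begin{equation}\label{eq:kstar}
\nu-\log c(d)\le\tfrac12\log\big(2\pi(\nu+1)\big)-1+\tfrac1{24}<\tfrac12\log d .
\end{equation}
\end{ex}

\begin{ex}\label{ex:fubini}
Fix the first $d-1$ rows of $x\in K$. The last row ranges over an intersection of slabs, to which Vu's scalar inequality applies. Integrating the remaining rows by \eqref{eq:BL} gives \eqref{eq:deficit} with coefficient $1/20$. Thus Theorem~\ref{thm:main} also holds with $5d$ in place of $q_d$, which is better when $d\le4$. We make no further use of this remark.
\end{ex}

\subsection{Transport and its remainder}

Let $U(t)$ be the standard Gaussian measure of the centered ball of radius $t$ in $\R^d$. With $s=t^2/2$, the series for the incomplete gamma function reads
\begin{equation}\label{eq:U}
U(t)=\frac{s^\nu e^{-s}}{\Gamma(\nu+1)}H(s),\qquad H(s)=\sum_{l\ge0}\frac{s^l}{(\nu+1)\cdots(\nu+l)} .
\end{equation}
Put $L(t)=\log H(t^2/2)$. This function is increasing, $L(0)=L'(0)=0$, and
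\begin{equation}\label{eq:Uprime}
tU'(t)/U(t)=d\,e^{-L(t)}.
\end{equation}

We take the balls $B_i$ open, of radii $R_i$. Let $T_i:B_i\to\R^d$ be the inverse of the smooth map $y\mapsto R_iU(|y|)^{1/d}y/|y|$. It carries the uniform law on $B_i$ to the standard Gaussian law, so
\begin{equation}\label{eq:MA}
\log\det DT_i=\tfrac12|T_i|^2+\nu\log2\pi-\log|B_i| .
\end{equation}
By \eqref{eq:Uprime}, at the point where $T_i=y$ the matrix $DT_i$ is symmetric, with
\begin{equation}\label{eq:eig}
\text{eigenvalue }e^{b_i+L(|y|)}\text{ on }\R y\quad\text{and}\quad\text{eigenvalue }e^{b_i}\text{ on }y^\perp .
\end{equation}
Here $b_i$ is a real number depending on $R_i$ and $|y|$, whose value will not matter.

The next two lemmas are Lemma 3.1 of \cite{Vu} and the vector form of Lemma 2.1 there. We include the short proofs. Let $\phi(z)=|z|-1+e^{-|z|}$, an even convex function.

\begin{lem}\label{lem:det}
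If unit vectors $e_l$ and weights $\alpha_l>0$ satisfy $\sum_l\alpha_le_le_l^T=I$, then for real $z_l$,
\[
\log\det\sum_l\alpha_le^{z_l}e_le_l^T-\sum_l\alpha_lz_l\ \ge\ \frac12\sum_{l,l'}\alpha_l\alpha_{l'}\langle e_l,e_{l'}\rangle^2\phi(z_l-z_{l'})\ \ge\ 0 .
\]
\end{lem}

\begin{proof}
Replace each $z_l$ by $\min(z_l,t)$. Both sides of the first inequality are continuous in $t$ and vanish for $t\le\min z_l$. For $t$ different from all $z_l$, put
\[
S=\sum_{z_l>t}\alpha_le_le_l^T,\qquad A=\sum_l\alpha_le^{\min(z_l-t,0)}e_le_l^T .
\]
The derivatives of the two sides are $\tr S(A^{-1}-I)$ and $\tr S(I-A)$. The first is at least the second, because $A+A^{-1}\succeq2I$ and $S\succeq0$.
\end{proof}

For $x\in K$ define
\[
Y_i=T_i(xu_i),\qquad\Theta=\sum_ia_iY_iu_i^T,\qquad J=\log\det D\Theta-\sum_ia_i\log\det DT_i(xu_i).
\]
Here $D\Theta=\sum_ia_i\,DT_i\otimes u_iu_i^T$. Let $(e_{il})_{l\le d}$ be an orthonormal eigenbasis of $DT_i(xu_i)$, with eigenvalues $e^{z_{il}}$. Lemma~\ref{lem:det}, applied to the vectors $e_{il}\otimes u_i$ with weights $a_i$, gives
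\begin{equation}\label{eq:J}
J\ge\frac12\sum_{i,j}a_ia_j\rho_{ij}^2\,\Phi_{ij},\qquad\Phi_{ij}=\sum_{l,l'}\langle e_{il},e_{jl'}\rangle^2\phi(z_{il}-z_{jl'}).
\end{equation}

\begin{lem}\label{lem:couple}
Let $\delta=\sum_ia_i\log|B_i|-\log|K|$. A uniform random point $x$ of $K$ can be coupled with a standard Gaussian matrix $G\in\R^{d\times m}$ so that
\[
\E J+\frac12\sum_ia_i\E|Y_i-Gu_i|^2\le\delta .
\]
\end{lem}

\begin{proof}
Put $N=\sum_ia_i|Y_i|^2-|\Theta|^2$, where matrices carry the Hilbert--Schmidt norm. For every $g\in\R^{d\times m}$, expanding the squares gives
\begin{equation}\label{eq:pyth}
\sum_ia_i|Y_i-gu_i|^2=N+|\Theta-g|^2 .
\end{equation}
In particular $N\ge0$. Since $D\Theta$ is positive definite and $K$ is convex, $\Theta$ is injective. By a change of variables and \eqref{eq:MA}, the density of the law of $\Theta$ relative to the Gaussian law, evaluated at $\Theta(x)$, is $\exp(\delta-J-N/2)$. This is bounded, so the relative entropy is finite and equals $\delta-\E J-\E N/2$. Talagrand's inequality \cite{Ta} provides a coupling for which $\frac12\E|\Theta-G|^2$ is at most this relative entropy. Now use \eqref{eq:pyth}.
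\end{proof}

\subsection{Proof of the deficit bound}

The function $\sigma=\sqrt\phi$ is increasing and concave on $[0,\infty)$, since $2\phi\phi''\le\phi'^2$ there amounts to $z\le\sinh z$. Being even, it is therefore subadditive on $\R$. Fix a level $L_0\in(0,\infty]$ and define a map into the traceless symmetric matrices by
\[
h(t)=\sigma\big(\min\{L(t),L_0\}\big),\qquad\Psi(y)=h(|y|)\Big(\frac{yy^T}{|y|^2}-\frac{I_d}d\Big),\qquad\Psi(0)=0 .
\]
The following estimate is uniform in the numbers $b_i$, and so it removes the radii from the problem.

\begin{lem}\label{lem:embed}
For all $i,j$ we have $\Phi_{ij}\ge|\Psi(Y_i)-\Psi(Y_j)|^2$.
\end{lem}

\begin{proof}
Write $L_i=L(|Y_i|)$, $\sigma_i=\sigma(L_i)$ and $b=b_i-b_j$. By symmetry we may assume $L_i\ge L_j$. Let $\tau$ be the squared cosine of the angle between $Y_i$ and $Y_j$, a zero vector being assigned any direction. By \eqref{eq:eig},
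\[
\Phi_{ij}=\tau\,\phi(b+L_i-L_j)+(1-\tau)\big[\phi(L_i+b)+\phi(L_j-b)\big]+(d-2+\tau)\,\phi(b).
\]
When $L_0=\infty$,
\[
|\Psi(Y_i)-\Psi(Y_j)|^2=\Big(1-\frac1d\Big)(\sigma_i-\sigma_j)^2+2\sigma_i\sigma_j(1-\tau).
\]
Truncation can only decrease this expression, so we may take $L_0=\infty$. Both quantities are affine in $\tau$, and it suffices to compare them at the endpoints.

For $\tau=1$, subadditivity and the Cauchy--Schwarz inequality give
\[
(\sigma_i-\sigma_j)^2\le\big(\sigma(b+L_i-L_j)+\sigma(b)\big)^2\le\frac d{d-1}\big[\phi(b+L_i-L_j)+(d-1)\phi(b)\big],
\]
as required.

For $\tau=0$, the quantity $\Phi_{ij}$ is convex in $b$. Its derivative is nonnegative at $b=0$ and nonpositive at $b=-(L_i-L_j)/2$. We may therefore assume $b=-\beta$ with $0\le\beta\le(L_i-L_j)/2$. Put $\zeta=\sigma_i-\sigma(L_i-\beta)\ge0$. Since $0\le L_j\le L_i-\beta$, concavity gives $\sigma(L_j+\beta)\ge\sigma_j+\zeta$ and $\sigma(\beta)\ge\zeta$. Hence
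\[
\Phi_{ij}\ge(\sigma_i-\zeta)^2+(\sigma_j+\zeta)^2+(d-2)\zeta^2\ge\sigma_i^2+\sigma_j^2-\frac{(\sigma_i-\sigma_j)^2}d ,
\]
which is again the required bound.
\end{proof}

Let $\Lambda$ be the Lipschitz constant of $\Psi$, and let $V=\E|\Psi(g)|^2$, where $g$ is a standard Gaussian vector in $\R^d$.

\begin{lem}\label{lem:radial}
The level $L_0$ can be chosen so that $V\ge\kappa_d(1+2\Lambda^2)$.
\end{lem}

\begin{proof}
The radial and tangential derivatives of $\Psi$ are orthogonal, and we find
\begin{equation}\label{eq:VL}
V=\Big(1-\frac1d\Big)\E h(|g|)^2,\qquad
\Lambda^2\le\operatorname*{ess\,sup}_{t>0}\,\max\Big\{\Big(1-\frac1d\Big)h'(t)^2,\ \frac{2h(t)^2}{t^2}\Big\}.
\end{equation}
We treat the two terms in the definition of $\kappa_d$ separately. In both cases we use that $U(|g|)$ is uniform on $[0,1]$.

\smallskip\noindent\textbf{The coefficient $\frac1{32}\log d$.} Take $L_0=\infty$. From \eqref{eq:U} and \eqref{eq:Uprime},
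\[
0\le L'=t-\frac{d(1-e^{-L})}t,\qquad L''=1+\frac{d(1-e^{-L})}{t^2}-\frac{d\,e^{-L}L'}t\le2 .
\]
Integrating, we get $L\le t^2/2$ and $L'^2\le4L$. As $\phi'$ is concave on $[0,\infty)$, we have $\phi(L)\ge L\phi'(L)/2$. Therefore
\[
h'^2=\frac{\phi'(L)^2L'^2}{4\phi(L)}\le2,\qquad\frac{2h^2}{t^2}\le\frac{2L}{t^2}\le1 .
\]
So $\Lambda^2\le2(1-1/d)$, and $V/(1+2\Lambda^2)\ge\frac16\E\phi(L(|g|))$.

Next take logarithms in \eqref{eq:U} and integrate. Since $\nu\ge1$, Stirling's series for $\log\Gamma$ and $\Gamma'/\Gamma$ give
\begin{align*}
\E L(|g|)&=\log\Gamma(\nu+1)+\nu-1-\nu\frac{\Gamma'(\nu)}{\Gamma(\nu)}
\ \ge\ \frac12\log\frac{2\pi\nu}e+\frac1{6\nu}-\frac1{90\nu^3}\\
&\ge\frac12\log d+0.072+\frac{0.31}d\ \ge\ \frac38\log d+0.31 .
\end{align*}
The last step uses $\frac18\log d+0.31/d\ge\frac18(1+\log2.48)>0.238$. The tangent to $\phi$ at $\log2$ gives $\phi(z)\ge\frac12(z-1+\log2)$, and $1-\log2<0.31$. Thus $\E\phi(L(|g|))\ge\frac3{16}\log d$, as needed.

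\smallskip\noindent\textbf{The coefficient $\frac12\log d-\frac{13}4$.} We may assume $\log d\ge13/2$. Take $e^{L_0}=\sqrt{\pi d}/2$. Since $\Gamma(\nu+1)e^ss^{-\nu}\ge\Gamma(\nu+1)e^\nu\nu^{-\nu}\ge\sqrt{\pi d}$, formula \eqref{eq:U} shows that $L\ge L_0+\log(2U)$. As $\phi(z)\ge z-1$,
\[
\E h(|g|)^2\ge L_0-1+\int_0^{1/2}\log(2u)\,du=L_0-\frac32 .
\]
The median of a gamma law is below its mean \cite{CR}, so $U(\sqrt d)\ge\frac12$. Hence the point $t_0$ at which $L(t_0)=L_0$ satisfies $t_0\le\sqrt d$.

The coefficients $H_l$ of $H$ satisfy $H_jH_{l-j}\ge H_l\ge(\nu+1)H_{l+1}$. It follows that $H'\le H^2/(\nu+1)$, and so $L'\le2te^L/d$. The ratio $(e^z-1)/\sigma(z)$ is increasing for $z>0$, because its numerator is convex, its denominator is concave, and both vanish at $0$. For $t<t_0$ we obtain
\[
h'(t)=\frac{(1-e^{-L})L'}{2\sigma(L)}\le\frac td\cdot\frac{e^{L_0}}{\sigma(L_0)},
\qquad\text{and hence}\qquad\frac{h(t)}t\le\frac t{2d}\cdot\frac{e^{L_0}}{\sigma(L_0)} .
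\]
Beyond $t_0$ the function $h$ is constant. By \eqref{eq:VL},
\[
\Lambda^2\le\frac{e^{2L_0}}{d\,\phi(L_0)}\le\frac{\pi}{4(L_0-1)} .
\]
Finally $L_0>\frac12\log d-0.13$ and $L_0/d<0.01$, so
\[
\frac V{1+2\Lambda^2}\ge\Big(L_0-\frac32\Big)\Big(1-\frac1d-\frac\pi{2(L_0-1)}\Big)\ge L_0-\frac32-\frac\pi2-\frac{L_0}d>\frac{\log d}2-\frac{13}4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deficit}]
Put $w_{ij}=a_ia_j\rho_{ij}^2$. For a family $f=(f_i)$ of square integrable random matrices, let $\cD(f)=\frac12\sum_{i,j}w_{ij}\E|f_i-f_j|^2$. Then $\sqrt{\cD}$ is a seminorm. The matrix $(w_{ij})$ is positive semidefinite with row sums $a_i$, so $\cD(f)\le\sum_ia_i\E|f_i|^2$.

Use the coupling of Lemma~\ref{lem:couple}, and set $f_i=\Psi(Y_i)$ and $\tilde f_i=\Psi(Gu_i)$. By \eqref{eq:J} and Lemma~\ref{lem:embed}, $\cD(f)\le\E J$. By Lemma~\ref{lem:couple}, $\cD(f-\tilde f)\le2\Lambda^2(\delta-\E J)$.

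The vectors $Gu_i$ and $Gu_j$ are standard Gaussians with cross-covariance $\rho_{ij}I_d$. The map $\Psi$ is even and has Gaussian mean zero, so its Hermite expansion contains only even degrees $l\ge2$. Thus $\E\langle\tilde f_i,\tilde f_j\rangle\le\rho_{ij}^2V$, which gives $\cD(\tilde f)\ge V\cE$. The triangle and Cauchy--Schwarz inequalities now yield
\[
\sqrt{V\cE}\le\sqrt{\E J}+\Lambda\sqrt{2(\delta-\E J)}\le\sqrt{(1+2\Lambda^2)\,\delta}.
\]
By Lemma~\ref{lem:radial}, $\delta\ge\kappa_d\cE$.
\end{proof}

\section{Rearrangements and block subspaces}\label{sec:blocks}

\subsection{From densities to frames}

We use the following extension of Rogozin's inequality \cite{Ro}.

\begin{thm}[{\cite[Theorem 1.4]{MMX}}]\label{thm:rog}
Let $X^*$ have independent components, uniform on centered balls, with $M(X_i^*)=M(X_i)$. Then $M(A^{(d)}X)\le M(A^{(d)}X^*)$ for every linear map $A:\R^n\to\R^k$.
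\end{thm}

\begin{lem}\label{lem:red}
The constant $C(n,k,d)$ is the maximum of $|K(v)|$ over tight frames of $n$ vectors in $\R^m$. Moreover, if $A$ is a $k\times n$ matrix of rank $k$ and $D=\operatorname{diag}(N_\infty(X_i))$, then
\begin{equation}\label{eq:detform}
M(A^{(d)}X)\le C(n,k,d)\det(ADA^T)^{-d/2}.
\end{equation}
\end{lem}

\begin{proof}
The tight frames form a compact set on which $|K(v)|$ is continuous. Call the maximum $C'$. By \eqref{eq:section}, $C(n,k,d)\ge C'$. Write $AD^{1/2}=(ADA^T)^{1/2}A_0$, where $A_0$ has orthonormal rows. Theorem~\ref{thm:rog} gives
\[
M(A^{(d)}X)\le M\big((AD^{1/2})^{(d)}Z\big)=\det(ADA^T)^{-d/2}M(A_0^{(d)}Z)\le C'\det(ADA^T)^{-d/2}.
\]
Given $P$, choose $A$ with $AA^T=I_k$ and $A^TA=P$. Lemma~\ref{lem:det}, applied to the nonzero columns of $A$, gives $\det(ADA^T)\ge\prod_iN_\infty(X_i)^{P_{ii}}$. Hence $C(n,k,d)\le C'$.
\end{proof}

Taking $A=(1,\dots,1)$ gives \eqref{eq:epi}, with equality for balls of suitable radii (some possibly zero). For $d=1$ the reduction to sections is found in \cite{LPP,Vu}.

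If $v$ is any spanning family of $n$ vectors in $\R^m$ and $S=\sum_iv_iv_i^T$, then $(S^{-1/2}v_i)$ is a tight frame, with body $K(v)S^{1/2}$. Consequently
\begin{equation}\label{eq:normal}
|K(v)|\,\det\Big(\sum_iv_iv_i^T\Big)^{\nu}\le C(n,k,d).
\end{equation}

\subsection{Extremal frames}

For a tight frame we discard any zero vectors and write $v_i=\sqrt{a_i}\,u_i$ and $B_i=a_i^{-1/2}B$. Since $\sum_ia_i=m$, Theorem~\ref{thm:deficit} and Jensen's inequality give
\begin{equation}\label{eq:Pi}
|K(v)|\le e^{-\kappa_d\cE}\,\Pi,\qquad\Pi:=\prod_ia_i^{-\nu a_i}\le\Wb .
\end{equation}
The next lemma is the packing argument of \cite[Section 4]{Vu}, which is insensitive to $d$.

\begin{lem}\label{lem:pack}
Let $v$ maximize $|K(v)|$ among tight frames. Then no $v_i$ is zero, $|\langle v_i,v_j\rangle|\le\min(a_i,a_j)$ for all $i,j$, and $\log(\Pi/W)\le\frac d{4q}\cE$.
\end{lem}

\begin{proof}
Put $a_i=|v_i|^2$ and $p_{ij}=\langle v_i,v_j\rangle$. Replacing $v_i$ by a second copy of $v_j$ does not shrink $K(v)$. By \eqref{eq:normal} the new determinant is at most one, that is,
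\[
(1-a_i)(1+a_j)+p_{ij}^2\le1 .
\]
If $a_i=0$, this forces every $a_j$ to vanish, which is impossible. If $a_j\ge a_i$, it gives $p_{ij}^2\le a_i^2$.

The numbers $y_{ij}=p_{ij}^2/a_i^2$ thus lie in $[0,1]$, and $\sum_jy_{ij}=1/a_i$. Let $\omega(y)=\{y\}(1-\{y\})$, where $\{y\}$ is the fractional part. This function is subadditive: for $y,y'\in[0,1]$, the difference $\omega(y)+\omega(y')-\omega(y+y')$ equals $2yy'$ or $2(1-y)(1-y')$. Using $2/(a_ia_j)\le a_i^{-2}+a_j^{-2}$, we get
\begin{equation}\label{eq:pack}
\cE=\sum_{i,j}\Big(p_{ij}^2-\frac{p_{ij}^4}{a_ia_j}\Big)\ge\sum_ia_i^2\sum_jy_{ij}(1-y_{ij})\ge\sum_ia_i^2\,\omega(1/a_i).
\end{equation}

Now let $f(y)=y\,[\log(y/q)-(y-q)\log(1+1/q)]$. Since $\sum_ia_i=m$,
\[
\log(\Pi/W)=\nu\sum_ia_i^2f(1/a_i).
\]
By concavity of the logarithm, $f\le0$ outside $(q,q+1)$, with equality at the endpoints. The trapezoid bound
\begin{equation}\label{eq:trap}
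\log\Big(1+\frac1q\Big)\le\frac12\Big(\frac1q+\frac1{q+1}\Big)
\end{equation}
shows that $f''(y)=1/y-2\log(1+1/q)\ge-1/q$ on $[q,q+1]$. Hence $f\le\omega/(2q)$ on $(0,\infty)$, and \eqref{eq:pack} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $n_1+\dots+n_m=n$, and take $n_l$ vectors $\pm n_l^{-1/2}e_l$ along each member $e_l$ of an orthonormal basis of $\R^m$. This tight frame has $|K(v)|=\prod_ln_l^{\nu}$. The product is at most $W$, with equality exactly when all $n_l\in\{q,q+1\}$. So $C(n,k,d)\ge W$.

Let $v$ be a maximizer. Since $q_d=d/(4\kappa_d)$, we have $\kappa_d\ge\varepsilon d/(4q)$. By \eqref{eq:Pi} and Lemma~\ref{lem:pack},
\[
|K(v)|\le\Pi\,(W/\Pi)^\varepsilon\le W^\varepsilon\,\Wb^{\,1-\varepsilon}.
\]

(ii) The same two estimates give $W\le|K(v)|\le W\exp\big(-(\kappa_d-\frac d{4q})\cE\big)$. If $q>q_d$, this forces $\cE=0$, so any two vectors of $v$ are parallel or orthogonal. Parallel ones have equal length, because $\sqrt{a_ia_j}\le\min(a_i,a_j)$. Thus $v$ is one of the frames considered in (i), with all $n_l\in\{q,q+1\}$.

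(iii) Let $m>q$ and $n=q(m+1)$, so that $r=q$. Repeat each vector of the tight frame of Example~\ref{ex:simplex} $q$ times, and divide by $\sqrt q$. The resulting tight frame has $|K(v)|=q^{\nu m}\mu_d(m+1)$, while $W=q^{\nu m}(1+1/q)^{\nu q}$. By \eqref{eq:kstar} and \eqref{eq:trap},
\[
\lim_{m\to\infty}\log\frac{|K(v)|}W=\log c(d)-\nu q\log\Big(1+\frac1q\Big)>\frac d{4(q+1)}-\frac{\log d}2\ge0 .\qedhere
\]
\end{proof}

\section{Quantitative bounds for projections of small rank}\label{sec:small}

In this section $d\ge3$. Let $R$ be the radius of $B$. The characteristic function of $Z_1$ is $\varphi(\xi)=j\big(R^2|\xi|^2/(4\nu+4)\big)$, where
\begin{equation}\label{eq:j}
j(u)={}_0F_1\big(;\nu+1;-(\nu+1)u\big)=\frac{\Gamma(\nu+1)\,J_\nu\big(2\sqrt{(\nu+1)u}\big)}{((\nu+1)u)^{\nu/2}}=\prod_{l\ge1}\Big(1-\frac u{z_l}\Big).
\end{equation}
We recall some classical facts \cite{Wa}. One has $|J_\nu|\le1$. The zeros $0<z_1<z_2<\cdots$ satisfy $\sum z_l^{-1}=1$ and $\sum z_l^{-2}=1/(\nu+2)$. The first positive zero of $J_\nu$ exceeds $\sqrt{\nu(\nu+2)}$, so $z_1>\nu/4$. Finally $|j|,|j'|,|j''|\le1$ on $[0,\infty)$, since $-j'$ and $\frac{\nu+2}{\nu+1}j''$ are normalized Bessel functions of orders $\nu+1$ and $\nu+2$. For $s\ge2$ put
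\[
I(s)=\frac{s^\nu}{(2\pi)^d}\int_{\R^d}|\varphi|^s=\frac{c(d)\,s^\nu}{\Gamma(\nu)}\int_0^\infty|j(u)|^su^{\nu-1}du .
\]
We need the following strict form of Brzezinski's integral inequality.

\begin{lem}[{\cite{Br}; \cite[proof of Lemma 1]{BRT}}]\label{lem:BRT}
For $d\ge3$ there is $\epsilon_d>0$ such that $I(s)\le c(d)(1-\epsilon_d/s)$ for all $s\ge2$. In particular $2^\nu=I(2)<c(d)$.
\end{lem}

We also recall the Fourier bound of \cite{Ba89,MMX}. Write $P=A^TA$, where $AA^T=I_k$, and let $A_i$ be the columns of $A$. If all $\gamma_i=P_{ii}=|A_i|^2$ are at most $\frac12$, then Fourier inversion and \eqref{eq:BL} give
\begin{equation}\label{eq:fourier}
M(P^{(d)}Z)\le(2\pi)^{-dk}\int_{\R^{d\times k}}\prod_i|\varphi(\xi A_i)|\,d\xi\le\prod_{\gamma_i>0}I(1/\gamma_i)^{\gamma_i}.
\end{equation}

\subsection{Sums of independent vectors}

Let $F(t)=M(\sum_i\sqrt{t_i}Z_i)$. By Lemma~\ref{lem:red}, $C(n,1,d)$ is the maximum of $F$ on the simplex $\Delta_n=\{t:t_i\ge0,\ \sum t_i=1\}$. Its value at the center is $\mu_d(n)$. By \eqref{eq:section} and \eqref{eq:Pi},
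\begin{equation}\label{eq:FBL}
\frac1\nu\log F(t)\le-\sum_i(1-t_i)\log(1-t_i)\le1-\frac12\sum_it_i^2 .
\end{equation}
We prove two local statements. The point of the first is that it is uniform in both $n$ and $d$.

\begin{lem}\label{lem:schur}
There is an absolute constant $\tau>0$ with the following property. If $t\in\Delta_n$, $\max_it_i\le\tau$ and $t_1>t_2$, then the derivative of $F$ at $t$ in the direction $e_2-e_1$ is positive.
\end{lem}

\begin{proof}
We first show that for an absolute constant $a>0$,
\begin{equation}\label{eq:env}
|j(u)|\le(1+u/\nu)^{-a\nu}\qquad(u\ge0).
\end{equation}
For $u\le\nu/4$, the product in \eqref{eq:j} gives $0<j(u)\le e^{-u}\le(1+u/\nu)^{-\nu}$. For $u\ge\nu/4$, we have $1+u/\nu\le5u/\nu$. Together with $|J_\nu|\le1$ and $\Gamma(\nu+1)\le e\sqrt\nu(\nu/e)^\nu$, this gives
\[
|j(u)|\le e\sqrt\nu\,(5/e^2)^{\nu/2}(1+u/\nu)^{-\nu/2}.
\]
So $a=1/2$ works for all large $d$. For each of the finitely many other $d$, some $a>0$ works, by the same two bounds and the fact that $|j|<1$ on $(0,\infty)$.

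Let $\tau\le\min(1,a)/8$. By \eqref{eq:env}, concavity of the logarithm and $\sum_{i\ge3}t_i\ge\frac12$,
\begin{equation}\label{eq:prod}
\prod_{i\ge3}|j(t_iu)|\le(1+\tau u/\nu)^{-a\nu/(2\tau)} .
\end{equation}
This justifies the inversion formula $F(t)=\frac{c(d)}{\Gamma(\nu)}\int_0^\infty\prod_ij(t_iu)\,u^{\nu-1}du$ and its differentiation in $t_1,t_2$. The derivative in question is a positive multiple of
\[
\int_0^\infty w(u)\prod_{i\ge3}j(t_iu)\,u^{\nu+1}du,\qquad w(u)=\frac{j(t_1u)j'(t_2u)-j'(t_1u)j(t_2u)}{(t_1-t_2)u}.
\]
The bounds on $j,j',j''$ give $|w|\le2$. For $u\le\nu/(4\tau)$, all the $j(t_iu)$ are positive and
\[
w(u)=j(t_1u)j(t_2u)\sum_l\frac1{(z_l-t_1u)(z_l-t_2u)}\ge\frac{j(t_1u)j(t_2u)}{\nu+2}.
\]
If moreover $u\le\nu$, then $t_iu\le z_1/2$, and so $j(t_iu)\ge e^{-2t_iu}$. Hence the integral over $[0,\nu/(4\tau)]$ is at least
\[
\frac{e^{-2\nu}\nu^{\nu+2}}{(\nu+2)^2}\ge\nu^{\nu+2}(9e^2)^{-\nu}.
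\]
By \eqref{eq:prod} and $x^{\nu+1}\le(1+x)^{4\nu-2}$, the rest of the integral has absolute value at most
\[
2\Big(\frac\nu\tau\Big)^{\nu+2}\int_{1/4}^\infty x^{\nu+1}(1+x)^{-a\nu/(2\tau)}dx\le\nu^{\nu+2}\Big[2\tau^{-3}\Big(\frac45\Big)^{a/(2\tau)-4}\Big]^\nu .
\]
The bracket does not involve $n$ or $d$, and it is less than $1/(9e^2)$ for small $\tau$.
\end{proof}

The second statement comes from the classical device of exponential tilting.

\begin{lem}\label{lem:larged}
Fix $n\ge3$ and let $m=n-1$. Then $\nu^{-1}\log\mu_d(n)\to m\log(n/m)$ as $d\to\infty$. Moreover, there is a ball about the center of $\Delta_n$, independent of $d$, on which $\log F$ is strictly concave for all large $d$.
\end{lem}

\begin{proof}
Let $u_1,\dots,u_n\in\R^m$ be the unit vertices of a regular simplex. The map $x\mapsto(xu_i)_i$ is a similarity of ratio $\sqrt{n/m}$ from $\R^{d\times m}$ onto $\{\sum_ix_i=0\}\subset(\R^d)^n$. For $s\in(0,\infty)^n$ it follows that
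\begin{equation}\label{eq:FV}
F(s/n)=\Big(\frac{nR^2}m\Big)^{\nu m}\,Q(s)\prod_is_i^{-\nu},\qquad Q(s)=\big|\{x:|xu_i|^2\le s_i\text{ for all }i\}\big| .
\end{equation}

For $\lambda\in(0,\infty)^n$ put $A=\sum_i\lambda_iu_iu_i^T$, and give $x$ the Gaussian density
\[
(\nu/\pi)^{\nu m}(\det A)^\nu\exp\Big(-\nu\sum_i\lambda_i|xu_i|^2\Big).
\]
The vector $S=(|xu_i|^2)_i$ is a sum of $d$ i.i.d.\ terms. It has mean $s(\lambda)$ and covariance $\Sigma/\nu$, where
\[
s_i(\lambda)=u_i^TA^{-1}u_i,\qquad\Sigma_{ij}=(u_i^TA^{-1}u_j)^2=-\partial s_i/\partial\lambda_j .
\]
At $\lambda^0=\frac mn\mathbf 1$ we have $A=I_m$, $s=\mathbf 1$, and $\Sigma=\Sigma_0:=(1-m^{-2})I_n+m^{-2}\mathbf 1\mathbf 1^T$. This matrix is invertible since $m\ge2$. So $\lambda\mapsto s(\lambda)$ is a diffeomorphism between neighborhoods of $\lambda^0$ and $\mathbf 1$.

Let $E$ be independent of $S$, with independent exponential coordinates of rates $\nu\lambda_i$, and let $f$ be the density of $\sqrt\nu(S+E-s(\lambda))$. Writing out the density of $S+E$ gives, for every $s$,
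\begin{equation}\label{eq:tilt}
Q(s)=\Big(\frac\pi\nu\Big)^{\nu m}\frac{e^{\nu\langle\lambda,s\rangle}}{(\det A)^\nu\,\nu^{n/2}\prod_i\lambda_i}\,f\big(\sqrt\nu(s-s(\lambda))\big).
\end{equation}
Put $\Xi=A^{-1/2}(\sum_i\xi_iu_iu_i^T)A^{-1/2}$, so that $\tr\Xi^2=\xi^T\Sigma\xi$. The characteristic function of $f$ at $\xi$ has modulus at most
\[
\det(I+\Xi^2/\nu)^{-\nu/2}\le(1+\xi^T\Sigma\xi/\nu)^{-\nu/2},
\]
and the right side decreases in $\nu$.

Now let $d\to\infty$ and $\lambda\to\lambda^0$ jointly, in any manner. By the central limit theorem, this characteristic function tends to $e^{-\xi^T\Sigma_0\xi/2}$. By dominated convergence, $f$ and its first two derivatives at $0$ tend to those of the $N(0,\Sigma_0)$ density. Hence, by \eqref{eq:FV} and \eqref{eq:tilt}, the Hessian of $s\mapsto\nu^{-1}\log F(s/n)$ at $s(\lambda)$ tends to $I_n-\Sigma_0^{-1}$. On $\mathbf 1^\perp$ this limit is $-1/(m^2-1)$ times the identity, which proves the second assertion. For the first, take $\lambda=\lambda^0$ and $s=\mathbf 1$, and use $R^2\sim\nu/(\pi e)$.
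\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(i)]
Suppose that for infinitely many pairs $(n,d)$ the function $F$ has a maximizer $t$ other than the center. After passing to a subsequence, one of three cases occurs.

\emph{Case 1: $n$ is constant and $d\to\infty$.} The middle term of \eqref{eq:FBL} is strictly concave, with maximum $m\log(n/m)$ at the center. Since $F(t)\ge\mu_d(n)$, the first part of Lemma~\ref{lem:larged} forces $t$ to tend to the center. But a symmetric, strictly concave function on a ball about the center has no other maximizer there. This contradicts the second part of the lemma.

\emph{Case 2: $n\to\infty$ and $d\to\infty$.} For each fixed $n'\ge3$ we eventually have $F(t)\ge\mu_d(n')$. Applying Lemma~\ref{lem:larged} and letting $n'$ grow, we get $\liminf\nu^{-1}\log F(t)\ge1$. By \eqref{eq:FBL}, $\max_it_i\to0$. As $t$ has two unequal coordinates, this contradicts Lemma~\ref{lem:schur}.

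\emph{Case 3: $n\to\infty$ and $d$ is constant.} Here $F(t)\ge\mu_d(n)\to c(d)>2^\nu$. Since $F(t)\le t_i^{-\nu}$ for each $i$, eventually all $t_i\le\frac12$. As in \cite{BRT}, \eqref{eq:fourier} and Lemma~\ref{lem:BRT} then give $F(t)\le c(d)\exp(-\epsilon_d\sum_it_i^2)$. So $\max_it_i\to0$, and Lemma~\ref{lem:schur} is again contradicted.
\end{proof}

\subsection{Higher rank}

\begin{proof}[Proof of Theorem~\ref{thm:small}(ii)]
The function $I$ is holomorphic for $\operatorname{Re}s>2$. Near $0$ we have $\log j(u)=-u-u^2/(2\nu+4)+O(u^3)$, and away from $0$ the function $|j|$ is bounded away from $1$. Watson's lemma therefore gives
\[
\log I(s)=\log c(d)-\frac{\nu(\nu+1)}{2(\nu+2)}\cdot\frac1s+O(|s|^{-2})
\]
as $s\to\infty$ with $|\arg s|\le\pi/4$. By Cauchy's estimates this expansion may be differentiated on the real axis. So $\log I$ is increasing and concave on some half-line $[s_0,\infty)$.

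Let $\alpha+\beta s$ be the tangent to $\log I$ at a point $p\ge s_0$. Then $\beta\ge0$, and $\alpha\to\log c(d)$ as $p\to\infty$. By Lemma~\ref{lem:BRT}, $\sup_{[2,s_0]}I<c(d)$. Hence there is $p_0(d)$ such that for $p\ge p_0(d)$,
\begin{equation}\label{eq:tangent}
\alpha\ge\nu\log2\qquad\text{and}\qquad\log I(s)\le\alpha+\beta s\quad\text{for all }s\ge2 .
\end{equation}

We claim that $\log C(n,k,d)\le\alpha k+\beta n$ for all $0\le k<n$, where $C(n,0,d)=1$. We argue by induction on $k$, the case $k=0$ being clear. Consider a projection $P$ and its frame $v$. If all $P_{ii}\le\frac12$, the bound $|K(v)|\le e^{\alpha k+\beta n}$ follows from \eqref{eq:fourier} and \eqref{eq:tangent}. Otherwise some $|v_i|^2<\frac12$. Deleting $v_i$ does not shrink $K(v)$ and leaves the determinant $1-|v_i|^2>\frac12$. By \eqref{eq:normal},
\[
|K(v)|\le2^\nu C(n-1,k-1,d)\le e^{\alpha k+\beta n},
\]
and the claim follows.

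For any $p\ge\max\{p_0(d),n/k\}$, the claim gives $C(n,k,d)\le I(p)^k<c(d)^k$. Finally, let $n=pk$ with $p$ even. Then $I(p)=\mu_d(p)$ by Fourier inversion. The value $\mu_d(p)^k$ is attained by projecting $Z$ onto the indicator vectors of $k$ disjoint blocks of size $p$.
\end{proof}

We end by restating the results for entropy powers. For a $k\times n$ matrix $A$ of rank $k$, put $N_\infty(A^{(d)}X)=M(A^{(d)}X)^{-2/(dk)}$. Then \eqref{eq:detform} reads
\[
N_\infty(A^{(d)}X)^k\ge C(n,k,d)^{-2/d}\det\big(A\operatorname{diag}(N_\infty(X_i))A^T\big).
\]
For $q\ge q_d$ the best constant here is $q^{r-m}(q+1)^{-r}$, independently of $d$. In the cases covered by Theorem~\ref{thm:small} it is $\mu_d(n/k)^{-2k/d}$.

\begin{thebibliography}{99}

\bibitem{Ba86} K.~Ball. Cube slicing in $\R^n$. \emph{Proc. Amer. Math. Soc.}, 97:465--473, 1986.

\bibitem{Ba89} K.~Ball. Volumes of sections of cubes and related problems. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1376, pages 251--260. Springer, 1989.

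\bibitem{Bar} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.}, 134:335--361, 1998.

\bibitem{BC} S.~G. Bobkov and G.~P. Chistyakov. Bounds for the maximum of the density of the sum of independent random variables. \emph{Zap. Nauchn. Sem. POMI}, 408:62--73, 2012.

\bibitem{BRT} S.~Brazitikos, M.~Rapaport, and T.~Tkocz. Hermite--Fisher bounds and stability for min-entropy power inequalities. Preprint, arXiv:2609.22065, 2026.

\bibitem{Br} P.~Brzezinski. Volume estimates for sections of certain convex bodies. \emph{Math. Nachr.}, 286:1726--1743, 2013.

\bibitem{CR} J.~Chen and H.~Rubin. Bounds for the difference between median and mean of gamma and Poisson distributions. \emph{Statist. Probab. Lett.}, 4:281--283, 1986.

\bibitem{IT} G.~Ivanov and I.~Tsiutsiurupa. On the volume of sections of the cube. \emph{Anal. Geom. Metr. Spaces}, 9:1--18, 2021.

\bibitem{LPP} G.~Livshyts, G.~Paouris, and P.~Pivovarov. On sharp bounds for marginal densities of product measures. \emph{Israel J. Math.}, 216:877--889, 2016.

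\bibitem{MMX} M.~Madiman, J.~Melbourne, and P.~Xu. Rogozin's convolution inequality for locally compact groups. Preprint, arXiv:1705.00642, 2017.

\bibitem{OP} K.~Oleszkiewicz and A.~Pe{\l}czy\'nski. Polydisc slicing in $\mathbb{C}^n$. \emph{Studia Math.}, 142:281--294, 2000.

\bibitem{RS} E.~Ram and I.~Sason. On R\'enyi entropy power inequalities. \emph{IEEE Trans. Inform. Theory}, 62:6800--6815, 2016.

\bibitem{Ro} B.~A. Rogozin. An estimate for the maximum of the convolution of bounded densities. \emph{Teor. Veroyatnost. i Primenen.}, 32:53--61, 1987.

\bibitem{RV} M.~Rudelson and R.~Vershynin. Small ball probabilities for linear images of high-dimensional distributions. \emph{Int. Math. Res. Not. IMRN}, (19):9594--9617, 2015.

\bibitem{Ta} M.~Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.}, 6:587--600, 1996.

\bibitem{TT} C.~Tang and T.~Tkocz. Szarek and Ball made simple. Preprint, arXiv:2610.28384, 2026.

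\bibitem{Vu} Vu Khac Ky. Maximal sections of the cube. Preprint, arXiv:2611.30144, 2026.

\bibitem{Wa} G.~N. Watson. \emph{A Treatise on the Theory of Bessel Functions}. Cambridge University Press, second edition, 1944.

\end{thebibliography}

\end{document}
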